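# The stochastic ranking process with rank-dependent rates: sharp regularity threshold, optimal rate, and Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hattori proved the hydrodynamic limit of the stochastic ranking process for $C^1$ jump rates with uniformly bounded spatial derivative and finite mean, assuming that the initial data converge at a polynomial speed. We show that weak convergence of the initial data suffices, and that the derivative bound can be replaced by a modulus of continuity $\rho$ if and only if $\int_0^1 dr/\sqrt{r\rho(r)}=\infty$. We also treat discontinuous rates and rates of infinite mean. Finally, we obtain the optimal error $N^{-1/2}$ with Gaussian tails, and a functional central limit theorem.

## 1. The model and known results

Fix $T>0$. A *rate* is a bounded Borel function $w:[0,1]\times[0,T]\to[0,\infty)$ that is right-continuous in its first variable. We write $\|\cdot\|$ for the supremum norm and put $m(w)=\inf w$. Let $W$ be a set of rates that is closed and separable in this norm, for example the set of all continuous rates.

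Particle $i\in\{1,\dots,N\}$ has a rate $w_i\in W$ and a position $Y_i(t)$. The initial positions $y_i$ form a permutation of $0,1/N,\dots,(N-1)/N$. Both $w_i$ and $y_i$ may depend on $N$. Let $\nu_i$ be independent unit Poisson measures on $(0,T]\times[0,\infty)$. At an atom $(s,\xi)$ of $\nu_i$ with $\xi<w_i(Y_i(s-),s)$, particle $i$ jumps to $0$, and the particles it overtakes move back by $1/N$. Put
$$\mu^N_t=\frac1N\sum_i\delta_{(w_i,Y_i(t))}.$$
A probability measure $\mu_0$ on $W\times[0,1]$ is *admissible* if its second marginal is Lebesgue measure. Every weak limit of $\mu_0^N$ is admissible. The first marginals of $\mu_0^N$ and $\mu_0$ are denoted $\lambda^N$ and $\lambda$.

For rates independent of position, the hydrodynamic limit was proved in [3, 4]. Hattori and Kusuoka [2] treated position-dependent $C^1$ rates that are uniformly bounded together with their spatial derivatives, with initial data converging in total variation. The strongest result I know for position-dependent rates is the main theorem of Hattori [1], whose limit equation was solved in [5]. It assumes:

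- **(H1)** the rates are $C^1$ and $\sup_{w}\|\partial_yw\|<\infty$;
- **(H2)** $\int\|w\|\,d\lambda^N\to\int\|w\|\,d\lambda<\infty$;
- **(H3)** $\mu_0^N\to\mu_0$ at speed $N^{-\delta}$, with $0<\delta<1/2$, on bounded equicontinuous families of test functions restricted to the sets $W\times[y,1]$.

The conclusion is that $\mu_t^N$ and tagged particles converge almost surely, uniformly in $t$. The proof bounds the error by $N^{-\delta'}$ for $\delta'<(1-1/e)\delta<0.317$.

A functional central limit theorem for tagged particles is due to Nagahata [6], which I have not been able to consult. I know of none for the empirical distribution in the setting of [1].

## 2. Results

### Labels and the limit equation

Let $z_i$ be independent and uniform on $(y_i,y_i+1/N)$, independent of the $\nu_j$. The *label* $A_i(t)$ equals $z_i$ until particle $i$ first jumps. Afterwards it equals $-s$, where $s$ is the time of its latest jump. Labels are nonincreasing in time.

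Throughout, $h:W\to[-1,1]$ is continuous. On $D=[-T,1]\times[0,T]$ put
$$F_h^N(a,t)=\frac1N\sum_ih(w_i)1\{A_i(t)<a\},\qquad F^N=F_1^N.$$
Particles are ordered by their labels, so $Y_i(t)=F^N(A_i(t),t)$.

A *flow* is a continuous map $\theta:D\to[0,1]$. The *$\theta$-driven particle* with data $(w,z,\nu)$ has a label $A(t)$, with $A(0)=z$, and position $Y(t)=\theta(A(t),t)$. Its label jumps to $-s$ at each atom $(s,\xi)$ of $\nu$ with $\xi<w(Y(s-),s)$. Unless stated otherwise, $(w,z)$ has law $\mu_0$ and $\nu$ is an independent unit Poisson measure. Put
$$\Phi_h(\theta)(a,t)=E\big[h(w)1\{A(t)<a\}\big].$$

A *solution* for $\mu_0$ is a flow with $\Phi_1(\theta)=\theta$. For a solution, $\theta(\cdot,t)$ is the continuous distribution function of $A(t)$, so $Y(t)$ is uniform on $[0,1]$. Let $\mu_t$ be the law of $(w,Y(t))$. This is the limit equation of [1, 5], whose characteristics are $y_C((z,0),t)=\theta(z,t)$ and $y_C((0,s),t)=\theta(-s,t)$.

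We measure the error relative to a solution by
$$\mathcal E_h^N(\theta)=\|F^N-\theta\|+\|F_h^N-\Phi_h(\theta)\|+\sup_{y,t}\Big|\int_{W\times[y,1]}h\,d(\mu_t^N-\mu_t)\Big|.$$
The last term is the quantity estimated in [1], with an additional supremum over $y$. A sequence of events holds *with exponential probability* (w.e.p.) if the complements have probability at most $Ce^{-cN}$ for some $C,c>0$.

### The hydrodynamic limit

**Theorem 1.** *Every admissible $\mu_0$ has a solution. Suppose that $\mu_0^N\to\mu_0$ weakly.*

*(a) Given $h$ and $\varepsilon>0$, there are finitely many solutions such that, w.e.p., one of them satisfies $\mathcal E_h^N(\theta)\le\varepsilon$.*

*(b) If the solution $\theta$ is unique, then $\mathcal E^N_h(\theta)\to0$ almost surely, however the systems for different $N$ are coupled.*

*(c) Suppose also that, for some $i$, $\nu_i$ does not depend on $N$ and $(w_i,y_i)\to(w,z)$, with $w$ continuous in $y$. Then almost surely $Y_i$ converges uniformly to the position of the $\theta$-driven particle with data $(w,z,\nu_i)$. Without the continuity assumption, this holds for $\mu_0$-almost every $(w,z)$.*

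The limits in (c) for different $i$ are independent, which is propagation of chaos.

A *modulus* is a continuous, concave, nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Consider the condition
$$\int_0^1\frac{dr}{\sqrt{r\rho(r)}}=\infty.\tag{1}$$

**Theorem 2.** *The solution is unique if, for some measurable $L:W\to[0,\infty)$, one of the following holds for $\lambda$-almost every $w$ and all $y,y',t$.*

**(A)** *For a modulus $\rho$ satisfying (1),*
$$|w(y,t)-w(y',t)|\le L(w)\rho(|y-y'|),\qquad\text{and}\qquad\int L(w)(1+\|w\|)\,d\lambda<\infty.$$

**(B)** *For a Borel function $V:[0,1]\times[0,T]\to[0,K]$ that is nondecreasing in $y$,*
$$|w(y,t)-w(y',t)|\le L(w)|y-y'|+|V(y,t)-V(y',t)|,\tag{2}$$
*and $\int L(w)/(1+m(w))\,d\lambda<\infty$.*

Since (H1) implies (B), Hattori's theorem holds with (H2) deleted and (H3) replaced by weak convergence. Condition (B) also covers two natural models that violate (H1):

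- $w=p\,g(y,t)$, where $g$ is Lipschitz in $y$ and bounded away from $0$, and the popularity $p$ has any law, such as a Pareto law of infinite mean;
- $w=p\,(1_{y<c}+q1_{y\ge c})$ with bounded $p$, which describes a best-seller effect or the $q$-LRU cache [7].

**Theorem 3 (sharpness).** *Let $\rho$ be a modulus for which (1) fails. There are a sequence $w_1,w_2,\dots$ of uniformly bounded, time-independent rates with $|w_i(y)-w_i(y')|\le\rho(|y-y'|)$, and initial positions, such that $\mu_0^N$ converges weakly but $\mu_T^N$ has no deterministic limit in probability.*

Thus **the hydrodynamic limit holds for all systems with spatial modulus $\rho$ and finite mean rate if and only if (1) holds**. For $\rho(r)=r\log^\gamma(1/r)$ near $0$, this means $\gamma\le2$, whereas Osgood's condition would give only $\gamma\le 1$. No Hölder exponent below $1$ suffices.

### Error bound and fluctuations

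Let $\tilde\mu_0^N$ be the average over $i$ of the laws of $(w_i,z_i)$. It is admissible. Define $\Phi_h^N$ like $\Phi_h$, with $\tilde\mu^N_0$ in place of $\mu_0$. The only moment condition we need on the size of the rates is
$$\frac1N\sum_i\log^2(e+\|w_i\|)\le\Lambda.\tag{3}$$

**Theorem 4.** *Fix $N$, an admissible $\mu_0$, and a solution $\theta$. Suppose that $w_1,\dots,w_N$ satisfy (2) and (3). Choose $\beta>0$ with*
$$\frac1N\sum_i\frac{L(w_i)}{\beta+m(w_i)}+\frac K\beta\le\frac1{24},\tag{4}$$
*and put $b=\max_{g\in\{1,h\}}\|\Phi_g^N(\theta)-\Phi_g(\theta)\|$. There is $C=C(T,\Lambda)$ such that for all $x\ge0$,*
$$P\Big(\mathcal E_h^N(\theta)>Ce^{\beta T}\Big(b+\frac{1+x}{\sqrt N}\Big)\Big)\le3e^{-x^2}.$$

The deterministic number $b$ measures the error in the initial data. It vanishes for $\mu_0=\tilde\mu_0^N$. Under (H1) it is controlled, up to $O(1/N)$, by the quantity to which [1, §3] applies (H3). So under Hattori's hypotheses the error is $O(N^{-\delta})$, with no loss in the exponent.

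A single $\beta$ serves for all $N$ if $\int L\,d\lambda^N$ is bounded, or if $L/(1+m)$ is bounded and $(\lambda^N)$ is tight. The order $N^{-1/2}$ and the Gaussian tail are optimal, because $NF^N(0,t)$ is binomial when all $w_i\equiv1$.

For the last theorem, fix $(a,t)\in D$ and a solution $\theta$. Let $u_w(x,s)$ be the probability that the $\theta$-driven particle with rate $w$, started at time $s\le t$ from label $x$, has $A(t)<a$. Put $g_w(x,s)=u_w(-s,s)-u_w(x,s)$. For bounded Borel $f$ on $D$, define
$$\mathcal L_hf(a,t)=\int_0^tE\big[h(w)\,g_w(A(s),s)\,\partial_yw(Y(s),s)\,f(A(s),s)\big]\,ds.$$

**Theorem 5.** *Suppose that $\mu_0^N\to\mu_0$ weakly and that (3) holds uniformly in $N$. Suppose that the derivatives $\partial_yw(\cdot,t)$, for $w\in W$ and $t\le T$, exist, are bounded by a constant $L$, and have a common modulus $\sigma$. Let $\theta$ and $\theta^N$ be the solutions for $\mu_0$ and $\tilde\mu_0^N$. Then the fields*
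$$Z_h^N=\sqrt N\,\big(F_h^N-\Phi_h^N(\theta^N)\big)$$
*converge in law in $\ell^\infty(D)$, jointly for finitely many $h$, to the continuous Gaussian fields determined by*
$$Z_h=G_h+\mathcal L_hZ_1.\tag{5}$$
*Here the $G_h$ are centred and jointly Gaussian, with*
$$EG_h(a,t)G_{h'}(a',t')=\int h(w)h'(w)\operatorname{Cov}\big(1_{A(t)<a},1_{A(t')<a'}\mid w,z\big)\,d\mu_0.$$

**Credit for the methods.** Driven particles and their coupling to the true system come from [1]. The compactness argument of §4 and the barrier argument of §7 replace the Gronwall hierarchy used there. A linear form of the double-integral inequality in §5 appears in [2]. Condition (1) is the generalized Osgood condition for nonlinear Volterra equations, which goes back to Gripenberg [8].

## 3. Preliminaries

Given a flow $\theta$, let $\bar A_i,\bar Y_i$ be the label and position of the $\theta$-driven particle with data $(w_i,z_i,\nu_i)$. These particles are independent. Define $\bar F_h^N$ from them as $F^N_h$ was defined, so that $E\bar F_h^N=\Phi_h^N(\theta)$.

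Expected numbers of atoms are computed by the Mecke formula,
$$E\sum_{p\in\nu}f(p,\nu-\delta_p)=\int Ef(p,\nu)\,dp.$$

**Separation.** Let $J_w(y,r,s)$ be the smallest closed interval containing $\{w(y',s):|y'-y|<r\}$. By right-continuity, rational $y'$ suffice, so its endpoints are Borel functions. A right-continuous function has only countably many discontinuities. Hence $|J_w(y,r,s)|\to0$ as $r\to0$, for all but countably many $y$.

Consider two particles with the same rate $w$ and the same Poisson measure. Suppose they *separate* at time $s$, meaning that their labels agree at $s-$ and differ at $s$. If $y,y'$ are their positions at $s-$, there must be an atom $(s,\xi)$ with $\xi$ between $w(y,s)$ and $w(y',s)$. If $|y-y'|<r$, then $\xi\in J_w(y,r,s)$.

**Active particles.** A *candidate* of a particle is an atom with $\xi\le\|w\|$. Let $Q=[a,a']\times[t,t']\subset D$ have sides at most $r$. A particle is *active on $Q$* if $z\in[a,a']$, or if it has a candidate at a time in $[t,t']\cup[-a',-a]$. For an inactive particle, true or driven, $1\{A(s)<x\}$ is constant over $(x,s)\in Q$.

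Let $S(Q)$ be the number of active particles. It is a sum of independent indicators. Put
$$\chi(r)=r+2\int(1\wedge r\|w\|)\,d\lambda,$$
and define $\chi_N$ in the same way from $\lambda^N$. Then
$$\begin{gathered}ES(Q)\le N\chi_N(r),\qquad \operatorname{osc}_QF_h^N,\ \operatorname{osc}_Q\bar F^N_h\le S(Q)/N,\\ \operatorname{osc}_Q\Phi_h^N(\theta)\le\chi_N(r),\qquad\operatorname{osc}_Q\Phi_h(\theta)\le\chi(r).\end{gathered}\tag{6}$$
The function $\chi$ is continuous and $\chi(0)=0$. If $\mu^N_0\to\mu_0$, then $\chi_N\to\chi$ pointwise.

Let $\mathcal G_k$ be the grid of closed cells obtained by cutting each side of $D$ into $2^{2^k}$ equal parts. These grids are nested, with mesh $r_k=(T+1)2^{-2^k}$.

**The function $V$.** Extend $V$ constantly outside $[0,1]$. Suppose that a random variable $Y$ lies in each closed interval $I$ with probability at most $|I|+2b$. The Stieltjes measure of $V(\cdot,s)$ has mass at most $K$, so Fubini's theorem gives
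$$E[V(Y+r,s)-V(Y-r,s)]\le 2K(r+b).\tag{7}$$

**Lemma 6.** *For a solution $\theta$, the last term of $\mathcal E_h^N(\theta)$ is at most $2(\|F^N-\theta\|+\|F_h^N-\Phi_h(\theta)\|+1/N)$.*

*Proof.* Given $y,t$, choose $a$ with $\theta(a,t)=y$. Then $\{Y(t)<y\}\subset\{A(t)<a\}$, and both events have probability $y$. Hence $\int_{W\times[0,y)}h\,d\mu_t=\Phi_h(\theta)(a,t)$.

The sets $\{i:Y_i(t)<y\}$ and $\{i:A_i(t)<a\}$ consist of the first $\lceil Ny\rceil$ and the first $NF^N(a,t)$ particles in the ranking. Therefore
$$\Big|\int_{W\times[0,y)}h\,d\mu_t^N-F_h^N(a,t)\Big|\le\|F^N-\theta\|+1/N.$$
Neither measure charges position $1$. Subtracting the case $[0,y)$ from the case $[0,1)$ finishes the proof. ∎

**Lemma 7.** *Let $\mu_0^N\to\mu_0$ weakly. If $f(w,z)$ is bounded, Borel, and continuous in $w$, then $\int f\,d\tilde\mu_0^N\to\int f\,d\mu_0$.*

*Proof.* This is a standard fact about stable convergence. We have $\tilde\mu^N_0\to\mu_0$ weakly. Choose a compact $W_0$ of mass at least $1-\varepsilon$ for $\lambda$ and all $\lambda^N$. By Lusin's theorem, the map $z\mapsto f(\cdot,z)\in C(W_0)$ is continuous on a compact set $Z_0$ of Lebesgue measure at least $1-\varepsilon$.

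By Tietze's theorem, $f$ agrees on $W_0\times Z_0$ with a continuous function bounded by $\|f\|$. All the measures concerned have Lebesgue second marginal, so they give $W_0\times Z_0$ mass at least $1-2\varepsilon$. Let $N\to\infty$, then $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1

Every admissible $\mu_0$ is a weak limit of initial configurations. Indeed, take a typical i.i.d. sample from $\mu_0$ and replace its second coordinates by their normalized ranks. By the Glivenko–Cantelli theorem, this moves them by a uniformly vanishing amount. Existence therefore follows from (a), and we assume $\mu_0^N\to\mu_0$.

**Step 1.** *For each flow $\theta$ and each $\varepsilon>0$, w.e.p. $\|\bar F_h^N-\Phi_h(\theta)\|\le\varepsilon$.*

Changing the rate of a driven particle from $w$ to $w'$ changes its path with probability at most $T\|w-w'\|$. So Lemma 7 gives $\Phi_h^N(\theta)\to\Phi_h(\theta)$ pointwise. Choose $k$ with $\chi(r_k)<\varepsilon/4$. Apply Hoeffding's inequality to $\bar F^N_h$ at the vertices of $\mathcal G_k$ and to $S(Q)$ for its cells. The claim follows from (6).

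**Step 2.** *Let $\mathcal K$ be the compact set of flows satisfying $|\theta(x)-\theta(x')|\le\chi(|x-x'|_\infty)$ for $x,x'\in D$. For each $r>0$, w.e.p. $\operatorname{dist}(F^N,\mathcal K)<r$.*

Call $f:D\to[0,1]$ *$k$-good* if $\operatorname{osc}_Qf\le\chi(\text{longer side of }Q)+1/k$ for every rectangle $Q$, possibly degenerate, whose corners are vertices of $\mathcal G_k$. For fixed $k$, (6) and Hoeffding's inequality show that $F^N$ is $k$-good w.e.p.

Suppose that $f_k$ is $k$-good for each $k$. A subsequence converges at all grid vertices, and the limit extends to some $\theta\in\mathcal K$. Along this subsequence, $\limsup\|f_k-\theta\|\le2\chi(r_j)$ for every $j$, so the convergence is uniform. Hence, for some $k$, all $k$-good functions lie at distance less than $r$ from $\mathcal K$.

**Step 3.** *For each $\varepsilon>0$ there is $r>0$ such that, for each flow $\theta$, the following implication holds w.e.p.:*
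$$\|F^N-\theta\|<r\quad\Longrightarrow\quad\#\{i:A_i\not\equiv\bar A_i\}\le\varepsilon N.$$

Choose a compact $W_0$ with $\lambda^N(W_0)\ge1-\varepsilon/2$ for all $N$. Let $v_1,\dots,v_l$ be an $\eta$-net of $W_0$, where $\eta=\varepsilon/(24T)$. Let $M$ count the atoms $(s,\xi)$ of $\nu_i$ with $\xi\in J_{w_i}(Y_i(s-),r,s)$, over all $i$ with $w_i\in W_0$. If $\|F^N-\theta\|<r$, the first separation of $A_i$ and $\bar A_i$ for any such $i$ is counted by $M$. It thus suffices to show that $M\le\varepsilon N/2$ w.e.p.

The true positions always form a permutation of the points $j/N$. So for $N\ge1/r$, the predictable intensity of the counting process at time $s$ is at most
$$2\eta N+\sum_{k\le l}\sum_{j=0}^{N-1}|J_{v_k}(j/N,r,s)|\le N\Big(2\eta+\sum_{k\le l}\int_0^1|J_{v_k}(y,2r,s)|\,dy\Big).$$
This bound is deterministic. By dominated convergence, its time integral is at most $3\eta TN$ if $r$ is small. The exponential martingale of the counting process gives $Ee^M\le e^{3(e-1)\eta TN}\le e^{\varepsilon N/4}$. Hence $P(M>\varepsilon N/2)\le e^{-\varepsilon N/4}$.

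**Step 4: parts (a) and (b).** For $\theta\in\mathcal K$, put $\varepsilon_\theta=\varepsilon$ if $\theta$ is a solution, and $\varepsilon_\theta=\|\Phi_1(\theta)-\theta\|/3$ otherwise. Let $r_\theta\le\varepsilon_\theta$ be given by Step 3 for $\varepsilon_\theta$. Cover $\mathcal K$ by finitely many balls $B(\theta,r_\theta/2)$. By Steps 1–3, w.e.p. one of their centres satisfies
$$\|F^N-\theta\|<r_\theta,\qquad\|F_g^N-\Phi_g(\theta)\|\le2\varepsilon_\theta\quad(g=1,h).$$
Taking $g=1$ gives $\|\Phi_1(\theta)-\theta\|<3\varepsilon_\theta$, so this centre is a solution. By Lemma 6, $\mathcal E^N_h(\theta)\le9\varepsilon+2/N$. This proves (a), and (b) follows by Borel–Cantelli.

**Step 5: part (c).** Let $Y$ be the proposed limit. There are finitely many atoms of $\nu_i$ with $\xi\le\|w\|+1$. Almost surely, each of them satisfies $\xi\ne w(Y(s-),s)$.

Go through these atoms in time order. Suppose that, for large $N$, the true and limit particles have accepted the same atoms before $s$. Then by (b),
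$$Y_i(s-)=F^N(A_i(s-),s-)\to Y(s-).$$
By continuity of $w(\cdot,s)$, they also make the same decision at $s$ for large $N$. So eventually their jump times coincide. Their labels then agree after the first jump, and before it they equal $z_i$ and $z$, where $z_i\to z$. Uniform convergence follows from (b).

We used continuity of $w(\cdot,s)$ only at $Y(s-)$, at the times of atoms. For each $s$, separability of $W$ puts the discontinuities of all the functions $w(\cdot,s)$ in one countable set. Under $\mu_0$, the variable $Y(s)$ is uniform and avoids this set almost surely. Fubini's theorem and the Mecke formula give the last assertion. ∎

## 5. Proof of Theorem 2

Let $\theta,\theta'$ be solutions, and let $A,A'$ be the labels they drive with the same data $(w,z,\nu)$. Put $d=|\theta-\theta'|$.

**Case (A).** The number $d(a,t)$ is at most the probability that exactly one of $A(t),A'(t)$ is at least $a$. On that event the labels first separate at some $s\le t$. Since labels never increase, their common value at $s-$ is at least $a$. Therefore
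$$d(a,t)\le\int_0^tE\big[L(w)\,\rho(d(A(s),s))\,1\{A(s)\ge a\}\big]\,ds.$$
A negative label $x$ requires a candidate at time $-x$. So for Borel $B\subset[-T,1]$,
$$E[L(w);A(s)\in B]\le\pi(B):=E[L(w);z\in B]+E[L(w)\|w\|]\,|B\cap[-T,0]|.$$
The measure $\pi$ is finite and has no atoms. Hence the function $p(a)=\pi([a,1])$ carries $\pi|_{[a,1]}$ to Lebesgue measure on $[0,p(a)]$.

For $x\ge0$ put $u(x)=\sup\{d(a,t):p(a)+t\le x\}$. If $p(a)+t\le x$, then
$$d(a,t)\le\int_0^t\!\!\int_0^{p(a)}\rho(u(s+v))\,dv\,ds\le\int_0^x(x-v)\rho(u(v))\,dv=:U(x).$$
Thus $u\le U$, and $U''=\rho(u)\le\rho(U)$ almost everywhere. Also $U(0)=U'(0)=0$ and $U'\ge0$. Multiplying by $U'$ and integrating gives $(U')^2\le2U\rho(U)$.

If $U(x)>0$ for some $x$, integration from the last zero of $U$ yields
$$\int_0^{U(x)}\frac{dr}{\sqrt{r\rho(r)}}\le\sqrt2\,x,$$
contrary to (1). Hence $d=0$.

**Case (B).** Put $d(t)=\sup_ad(a,t)$, so that $d(t)\le P(A(t)\ne A'(t))$. An atom with $\xi<m(w)$ is accepted by both particles and makes their labels equal. So if the labels differ at $t$, they separated at some $s\le t$ and there is no atom in $(s,t]\times[0,m(w))$.

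Since $Y(s)$ is uniform, the Mecke formula, (2) and (7) give
$$d(t)\le\int_0^t\big(E[L(w)e^{-m(w)(t-s)}]+2K\big)\,d(s)\,ds.$$
Hence $d_\beta=\sup_te^{-\beta t}d(t)$ satisfies
$$d_\beta\le\Big(E\frac{L(w)}{\beta+m(w)}+\frac{2K}\beta\Big)d_\beta.$$
By dominated convergence, the factor is less than $1$ for large $\beta$. Hence $d=0$. ∎

## 6. Proof of Theorem 3

We construct a frozen system in which one jump can start a macroscopic avalanche.

Put $v_c(y)=\rho((y-c)_+)$ for $c\in[0,1]$. Since $\rho$ is subadditive, these functions have modulus $\rho$. Let $W$ be the compact set consisting of them and the constant $1$. Let $(c_i)=(0,\frac12,\frac14,\frac34,\frac18,\frac58,\dots)$ be the van der Corput sequence. Take $w_2\equiv1$ and $w_i=v_{c_i}$ for $i\ne2$. Order the particles initially by the values $c_i$.

By equidistribution, $\mu_0^N$ converges to the law of $(v_z,z)$ with $z$ uniform. From now on let $N=2^n$, so that $y_i=c_i$. Consider
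$$R_N=\int w(y)\,\mu^N_T(dw,dy),$$
whose integrand is bounded and continuous. With probability $e^{-T}$, particle $2$ never jumps. Then nothing moves and $R_N=1/N$. It therefore suffices to find $c>0$ with $\liminf_nP(R_N\ge c)>0$.

Put $s_k=4\sqrt{2^{-k}/\rho(2^{-k})}$. The part of the integral in (1) over $[2^{-k-1},2^{-k}]$ is at least $s_k/8$, so $\sum s_k<\infty$. Also $s_k\rho(2^{-k})\to0$. Fix $k_0$ such that
$$\sum_{k>k_0}s_k\le\min(T/2,1/8),\qquad s_k\rho(2^{-k})\le1\quad(k>k_0).$$

Starting just in front of position $1/2$ and moving towards $0$, form consecutive blocks of particles $I_n,I_{n-1},\dots,I_{k_0+1}$ with $|I_k|=\lceil Ns_k\rceil$. For large $n$ they lie in $[1/4,1/2)$. Let $I_{k_0}$ consist of the particles starting in $[0,1/4)$. Put $t_n=T/2$ and $t_{k-1}=t_k+s_k$, so that $t_{k_0}\le T$.

For $k_0<k\le n$, let $X_k$ count the $i\in I_k$ for which $\nu_i$ has an atom in $(t_k,t_{k-1}]\times[0,\rho(2^{-k}))$. This variable is binomial, with mean at least
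$$Ns_k\cdot\tfrac12s_k\rho(2^{-k})=8N2^{-k}.$$
Chebyshev's inequality gives $P(X_k<2N2^{-k})\le\frac29\,2^{k-n}$, and these bounds sum to less than $1/2$. Hence, with probability at least $(1-e^{-T/2})/2$, particle $2$ jumps by time $T/2$ and $X_k\ge2N2^{-k}$ for all $k$.

On this event we claim that, for $k_0\le k\le n$, at least $N2^{-k}$ particles that started behind $I_k$ have jumped by time $t_k$. For $k=n$, particle $2$ suffices. Suppose the claim holds for some $k>k_0$. After time $t_k$, any $i\in I_k$ that has not yet jumped has position at least $c_i+2^{-k}$, and hence rate at least $\rho(2^{-k})$. So every particle counted by $X_k$ has jumped by time $t_{k-1}$. This proves the claim for $k-1$.

With probability tending to $1$, at least $Ne^{-T\rho(1)}/8$ particles of $I_{k_0}$ have no atom with $\xi\le\rho(1)$. These particles never jump. By the claim, each has rate at least $\rho(2^{-k_0})$ at time $T$. We may therefore take $c=e^{-T\rho(1)}\rho(2^{-k_0})/8$. ∎

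## 7. Proof of Theorem 4

In this section, constants $C$ depend only on $T$ and $\Lambda$. Splitting according to whether $\|w_i\|\le2^{2^{k-1}}$, we get from (3)
$$\chi_N(r_k)\le C4^{-k}.\tag{8}$$
Let $n$ be the least nonnegative integer with $2^n\ge N^{1/3}$.

**Lemma 8.** *Assume (3). For any flow $\theta$, the field $G_h^N=\sqrt N(\bar F_h^N-\Phi_h^N(\theta))$ satisfies*
$$E\max_{Q\in\mathcal G_k}\operatorname{osc}_QG_h^N\le C(2^{-k/2}+N^{-1/6}),\qquad P(\|G_h^N\|>C+x)\le e^{-2x^2}.$$

*Proof.* We use chaining and the maximal form of Bernstein's inequality [9, §2.2]: if each of $S_1,\dots,S_l$ is a sum of independent centred variables bounded by $2$, and has variance at most $v$, then
$$E\max_j|S_j|\le C\big(\sqrt{v\log(2l)}+\log(2l)\big).$$

The grids are nested, so we may assume $k\le n$. By (8), an increment of $\sqrt NG_h^N$ within a cell of $\mathcal G_j$ has variance at most $CN4^{-j}$. Consider the increments of $G_h^N$ between the lower left corner of each cell of $\mathcal G_{j+1}$ and that of its parent. There are at most $e^{C2^j}$ of them, so their expected maximum modulus is at most $C(2^{-j/2}+2^jN^{-1/2})$. The sum over $k\le j<n$ is at most $C(2^{-k/2}+N^{-1/6})$.

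At the last level, the same inequality gives
$$E\max_{Q\in\mathcal G_n}S(Q)\le C\big(N4^{-n}+\sqrt{N2^{-n}}+2^n\big)\le CN^{1/3}.$$
By (6), the oscillations on these cells contribute at most $CN^{-1/6}$. This proves the first bound.

Since $G_h^N(-T,0)=0$, the case $k=0$ gives $E\|G_h^N\|\le C$. Changing one pair $(z_i,\nu_i)$ changes $\|G_h^N\|$ by at most $N^{-1/2}$. McDiarmid's bounded differences inequality now gives the second bound. ∎

We turn to the theorem. Since $\mathcal E_h^N\le5$, we may assume $x\le\sqrt N$. Write $m_i=m(w_i)$. With $C_1=C_1(T,\Lambda)$ large, set
$$\varepsilon=b+\frac{C_1+x}{\sqrt N},\qquad\delta(t)=4\varepsilon e^{\beta t}.$$
By Lemma 8, outside an event of probability at most $2e^{-2x^2}$,
$$\|\bar F^N_1-\theta\|\le\varepsilon,\qquad\|\bar F_h^N-\Phi_h(\theta)\|\le\varepsilon.\tag{9}$$

**Independent indicators.** Call an atom $(s,\xi)$ of $\nu_i$ *doubtful* if $\xi\in J_{w_i}(\bar Y_i(s-),\delta(s),s)$. Let $B_i(t)$ be the indicator that $\nu_i$ has a doubtful atom at some time $s\le t$, followed by no atom in $(s,t]\times[0,m_i)$. The processes $B_i$ are independent, because $B_i$ depends only on $(z_i,\nu_i)$.

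The average over $i$ of the laws of $\bar A_i(s)$ has a continuous distribution function within $b$ of $\theta(\cdot,s)$. Hence the averaged law of $\bar Y_i(s)$ gives each closed interval $I$ mass at most $|I|+2b$. Using the Mecke formula, (2), (7), the bound $b\le\delta(s)/4$, and finally (4), we get
$$\frac1N\sum_iEB_i(t)\le\int_0^t\delta(s)\Big(\frac2N\sum_iL(w_i)e^{-m_i(t-s)}+3K\Big)ds\le\frac{\delta(t)}8.$$

Let $[t_j,t_{j+1}]$ be the time intervals of $\mathcal G_n$. Let $X_j$ count the $i$ such that $B_i(t_j)=1$ or $i$ has a candidate in $[t_j,t_{j+1}]$. Then $\sum_iB_i(t)\le X_j$ throughout that interval. By (8), $EX_j\le N\delta(t_j)/8+CN^{1/3}$. Since $X_j$ is a sum of independent indicators, $Ee^{X_j}\le e^{2EX_j}$. Thus
$$P\big(X_j>N\delta(t_j)/2\big)\le\exp(CN^{1/3}-N\varepsilon).$$
There are at most $e^{2N^{1/3}}$ intervals. So if $C_1$ is large, then outside an event of probability at most $e^{-x\sqrt N}\le e^{-x^2}$,
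$$\frac1N\sum_iB_i(t)\le\frac{\delta(t)}2\qquad\text{for all }t\le T.\tag{10}$$

**Pathwise comparison.** Assume (9) and (10). We claim that for all $i$ and $t$,
$$A_i(t)\ne\bar A_i(t)\quad\Longrightarrow\quad B_i(t)=1.\tag{11}$$
This holds at time $0$. All three processes change only at candidate times, which are almost surely distinct and finite in number. We argue by induction over these times.

Let $(s,\xi)$ be a candidate of $i$, and suppose (11) holds before $s$. Then
$$\sup_a|F^N(a,s-)-\theta(a,s)|\le\delta(s)/2+\varepsilon<\delta(s).$$
Suppose that $A_i(s)\ne\bar A_i(s)$. If the labels agreed at $s-$, the atom is doubtful, so $B_i(s)=1$. If they differed at $s-$, then $B_i(s-)=1$. In that case $\xi\ge m_i$, since otherwise both particles would have jumped, and again $B_i(s)=1$. This proves (11).

By (10) and (11), $\|F_g^N-\bar F_g^N\|\le2\varepsilon e^{\beta T}$ for $g=1,h$. Together with (9) and Lemma 6, this proves the theorem. ∎

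When $K=0$, counting separations also gives
$$P(A_i\not\equiv\bar A_i)\le TL(w_i)\,E\|F^N-\theta\|.\tag{12}$$
So tagged particles converge at the same speed:
$$E\|Y_i-\bar Y_i\|\le Ce^{\beta T}(1+TL(w_i))(b+N^{-1/2}).$$

## 8. Proof of Theorem 5

Both solutions are unique by Theorem 2(B). In this section $\bar A_i$, $\bar Y_i$ and $G_h^N$ are defined using the flow $\theta^N$, and constants may also depend on $L$.

Theorem 4 applies to $\tilde\mu_0^N$ with $b=K=0$ and gives $\sup_NE\|Z_h^N\|<\infty$. In particular, $F^N-\theta^N=Z_1^N/\sqrt N$ tends to $0$ in probability. Theorem 1 then gives $\|\theta^N-\theta\|\to0$. By (12),
$$P(A_i\not\equiv\bar A_i)\le CN^{-1/2}.\tag{13}$$

We use two continuity facts.

(i) Two driven particles with the same initial label and Poisson measure, with rates $w,w'$ and flows $\theta,\theta'$, separate with probability at most $T(\|w-w'\|+L\|\theta-\theta'\|)$.

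(ii) The map $w\mapsto\partial_yw$ is continuous on $W$. Indeed, difference quotients give $\|\partial_yw-\partial_yw'\|\le2\|w-w'\|/r+2\sigma(r)$ for $0<r\le1/2$.

**Step 1: the independent system.** The function $\theta^N(\cdot,s)$ is $1$-Lipschitz on $[0,1]$, because a nonnegative label equals the uniform initial label. Consequently the conditional probability of $\{\bar A_i(t)<a\}$ given $z_i=z$ is $LT$-Lipschitz in $z$ on each side of $a$.

Decompose the covariance of $G_h^N(a,t)$ and $G^N_{h'}(a',t')$ by conditioning on the $z_i$. Each $z_i$ ranges over an interval of length $1/N$, and at most two of these intervals contain $a$ or $a'$. So the covariance of the conditional means is $O(1/N)$. The mean conditional covariance converges to the stated covariance by (i) and Lemma 7.

Lindeberg's theorem gives convergence of the finite-dimensional distributions, and Lemma 8 gives asymptotic equicontinuity. Hence $G_h^N\Rightarrow G_h$ jointly, with continuous limits [9, §1.5].

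**Step 2: tightness.** Put
$$H_h^N=Z_h^N-G_h^N=\sqrt N(F_h^N-\bar F_h^N).$$
Fix $R>0$. Let $\Gamma_i$ be the event that $\nu_i$ has an atom with $|\xi-w_i(\bar Y_i(s-),s)|\le LR/\sqrt N$. On $\{\|Z_1^N\|\le R\}$, we have $A_i\equiv\bar A_i$ unless $\Gamma_i$ occurs. So on that event, for $Q\in\mathcal G_k$,
$$\operatorname{osc}_QH_h^N\le\frac2{\sqrt N}\sum_i1\{\Gamma_i,\ i\text{ active on }Q\}.\tag{14}$$

If $i$ is active and an atom witnesses $\Gamma_i$, then either that atom lies in one of the two time windows defining activity, or $i$ remains active after its removal. The Mecke formula therefore gives
$$P(\Gamma_i,\ i\text{ active on }Q)\le\frac{2LR}{\sqrt N}\big(2r_k+TP(i\text{ active on }Q)\big).$$
By (8), the right side of (14) has mean at most $CR4^{-k}$. Its summands are independent, so its variance is $O(N^{-1/2})$.

Letting $N$, then $k$, then $R$ tend to infinity proves asymptotic equicontinuity of $H_h^N$. Thus $Z_h^N$ is asymptotically tight, and its limit points are continuous.

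**Step 3: linearization.** Fix $(a,t)$. Let $u_i,g_i$ be the functions $u_{w_i},g_{w_i}$ of §2, formed with the flow $\theta^N$. An atom below $m_i=m(w_i)$ erases the starting label, so
$$|g_i(x,s)|\le e^{-m_i(t-s)}.$$
Put $q_i(x,s)=w_i(\theta^N(x,s),s)$. Conditioning on the first jump shows that $u_i(x,\cdot)$ is absolutely continuous, with $\partial_su_i=-q_ig_i$ almost everywhere and $u_i(x,t)=1\{x<a\}$.

Expand $u_i(A_i(s),s)$ and $u_i(\bar A_i(s),s)$ over $[0,t]$ and subtract. This gives
$$1_{A_i(t)<a}-1_{\bar A_i(t)<a}=M_i+\int_0^tg_i(A_i(s),s)\big[w_i(Y_i(s),s)-q_i(A_i(s),s)\big]ds.\tag{15}$$
Here $M_i$ is the integral over $s\le t$, against $\nu_i-ds\,d\xi$, of the predictable function
$$\phi_i=g_i(A_i(s-),s)1_{\xi<w_i(Y_i(s-),s)}-g_i(\bar A_i(s-),s)1_{\xi<w_i(\bar Y_i(s-),s)}.$$

If the labels agree at $s-$, then $\int\phi_i^2\,d\xi\le L\|F^N-\theta^N\|$. Otherwise $\int\phi_i^2\,d\xi\le4(m_i+L)e^{-2m_i(t-s)}$, and the time integral of this bound is at most $2+4LT$. By the Itô isometry and (13), $EM_i^2\le CN^{-1/2}$. The $M_i$ are orthogonal because the $\nu_i$ are independent. Hence
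$$N^{-1/2}\sum_ih(w_i)M_i\to0\quad\text{in }L^2.$$

Define a random linear functional of norm at most $LT$ by
$$\ell^N(f)=\frac1N\sum_ih(w_i)\int_0^tg_i(\bar A_i(s),s)\,\partial_yw_i(\bar Y_i(s),s)\,f(\bar A_i(s),s)\,ds.$$
Multiply (15) by $h(w_i)/\sqrt N$ and sum over $i$. Expanding the bracket to first order costs at most $T\|Z_1^N\|\,\sigma(\|Z_1^N\|/\sqrt N)$. Then replacing $A_i$ by $\bar A_i$ costs at most $2LT\|Z_1^N\|\,N^{-1}\#\{i:A_i\not\equiv\bar A_i\}$. Both errors tend to $0$ in probability. Thus
$$H_h^N(a,t)=\ell^N(Z_1^N)+o_P(1).$$

For fixed $f\in C(D)$, the variable $\ell^N(f)$ is an average of bounded independent variables. Its mean tends to $\mathcal L_hf(a,t)$ by (i), (ii) and Lemma 7. So it converges to that value in probability.

By Step 2, for each $\eta>0$ there is a finite subset of $C(D)$ such that, for large $N$, $Z_1^N$ lies within $\eta$ of it with probability at least $1-\eta$. Since the functionals have bounded norms, we conclude that
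$$Z_h^N(a,t)=G_h^N(a,t)+\mathcal L_hZ_1^N(a,t)+o_P(1).$$

**Step 4: identification.** Every joint limit point of $(Z^N_1,Z_h^N,G^N_1,G_h^N)$ satisfies (5) almost surely at each fixed $(a,t)$. Both sides of (5) are continuous. For $\mathcal L_hZ_1$ this follows by dominated convergence: $g_w(x,s)$ is continuous in $(a,t)$ where $t>s$ and $a\notin\{x,-s\}$, and the law of $A(s)$ has no atoms. So almost surely (5) holds on all of $D$.

Finally,
$$|\mathcal L_1f(a,t)|\le L\int_0^t\|f(\cdot,s)\|\,ds,$$
so $\|\mathcal L_1^k\|\le(LT)^k/k!$. Equation (5) therefore forces
$$Z_1=\sum_{k\ge0}\mathcal L_1^kG_1,\qquad Z_h=G_h+\mathcal L_hZ_1.$$
This is a bounded linear image of a Gaussian field. All limit points have this law, which proves the theorem. ∎
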